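# Exact optic breathers in a zigzag chain: standing and running carriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the untruncated equations of motion of the polyethylene (PE) backbone have time-periodic, exponentially localized solutions just below the optic band. The result covers every ratio $0<\delta\le0.1$ of angle stiffness to bond stiffness except one value $\delta_*\approx0.026$, and it includes both standard parameter sets. For $\delta>\delta_*$ the band minimum lies inside the Brillouin zone. There we find four families with a standing carrier wave. For all but finitely many such $\delta$ there are also breathers whose carrier runs through an envelope at rest. The envelope equations are obtained with closed-form coefficients and an error estimate. An arbitrarily weak interchain potential changes these coefficients by a finite amount.

## 1. Introduction

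Existence theorems for discrete breathers mostly concern straight chains, or lattices that are close to a set of uncoupled oscillators. A polymer backbone is neither. Its atoms move both along and across the axis, its energy is invariant under rotations, and its optic band is wide.

Breathers of the PE backbone were found numerically by Savin and Manevitch [2]. Manevitch, Savin and Lamarque [1] derived nonlinear Schrödinger equations for them by formal multiple scales, also at an interior minimum of the optic branch, and simulated their motion and collisions. A related formal theory for helices, which includes the static strain, is given in [3]. Breathers of a finite zigzag with unequal masses were computed in [4].

The rigorous results follow two routes. The first is continuation from uncoupled oscillators [5]. It was extended to lattices with acoustic phonons in [6, 7] by separating the static strain from the oscillation. The second is centre manifold reduction, which gives small breathers in straight monatomic and diatomic chains [8, 9]. To our knowledge, neither has been carried out for the zigzag. The specific obstacle is bending: the static stiffness vanishes to fourth order at the flexural wave number, and a breather may bend the chain permanently.

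In this paper we replace the formal stationary solutions of [1] by exact ones (Theorems 1 and 2). We refer each oscillating atom to a frame attached to the time-averaged chain, in the spirit of the Eckart frame of a molecule. In these variables the equations remain local and their static part becomes invertible. We then adapt the Fourier-space reduction developed for gap solitons in [10, 11].

The exact treatment also changes the picture given in [1] in three ways.

- At the interior minimum both phases of the standing carrier give bright breathers, whereas [1] assigns a dark soliton to one of them.
- There are localized solutions with a running carrier, which are not time-reversible. Non-reversible states were known in other lattices, for example extended waves with phase torsion [12] and discrete Schrödinger solitons with nontrivial phases [13].
- The isolated chain and the chain in a crystal have different amplitude laws near the band edge, however weak the interchain interaction is (Theorem 3).

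## 2. The model

We use the united-atom model of [1]. Its torsion energy is stationary on planar trans configurations, so planar solutions also solve the three-dimensional equations. For $\mathbf r_n\in\mathbb R^2$,

$$H=\sum_n\left[\tfrac12|\dot{\mathbf r}_n|^2+U(\rho_n)+V(\theta_n)\right],\tag{1}$$

where $\rho_n=|\mathbf r_{n+1}-\mathbf r_n|$ and $\theta_n$ is the valence angle at atom $n$. The mass, the equilibrium bond length and the bond stiffness are scaled to 1. The equilibrium angle is $\theta_0=113^\circ$, and we write

$$s=\sin\tfrac{\theta_0}2,\quad c=\cos\tfrac{\theta_0}2,\quad S=\sin\theta_0,\quad C=\cos\theta_0<0 .$$

Until Section 8 the potentials are arbitrary analytic functions with

$$U(1+x)=\tfrac12x^2+U_3x^3+U_4x^4+\dots,\qquad V(\theta_0-y)=\delta\left(\tfrac12y^2+V_3y^3+V_4y^4+\dots\right),$$

where $0<\delta\le0.1$.

For PE, $U=(1-e^{-q(\rho-1)})^2/2q^2$ with $q=1.91\times1.53=2.9223$, and $V=\delta(\cos\theta-C)^2/2S^2$. Thus

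$$\begin{aligned}U_3&=-\frac q2=-1.46115,& U_4&=\frac{7q^2}{24}=2.49079,\\ V_3&=-\frac{C}{2S}=0.21224,& V_4&=\frac{C^2}{8S^2}-\frac16=-0.14414.\end{aligned}\tag{2}$$

The angle energies $130.122$ and $529$ kJ/mol used in [1] give $\delta=0.019286$ (set I) and $\delta=0.078406$ (set II).

By a *breather* we mean a nonconstant time-periodic solution whose oscillations, and whose deviations $\rho_n-1$ and $\theta_n-\theta_0$, decay exponentially as $|n|\to\infty$. Its two ends approach perfect zigzags, which may be shifted or turned relative to each other.

## 3. Planar motion in the frames of the mean chain

Let $\omega$ be the frequency, $\tau=\omega t$, and let $\langle\cdot\rangle$ denote the average over a period. The mean positions $\langle\mathbf r_n\rangle$ form a zigzag polygon with sides $1+x_n$ and angles $\theta_0-y_n$. At vertex $n$, let $\mathbf n_n$ be the outward unit bisector, and let $\mathbf t_n$ be the perpendicular unit vector pointing towards increasing $n$. Put

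$$\mathbf r_n=\langle\mathbf r_n\rangle+u_n(\tau)\mathbf n_n+w_n(\tau)\mathbf t_n,\qquad\langle u_n\rangle=\langle w_n\rangle=0 .$$

Write $s_n=\sin\frac{\theta_0-y_n}2$ and $c_n=\cos\frac{\theta_0-y_n}2$. The oscillating part of bond $n$ has the following components along and across its mean direction:

$$\begin{aligned}a_n&=c_{n+1}u_{n+1}+c_nu_n+s_{n+1}w_{n+1}-s_nw_n,\\ b_n&=s_{n+1}u_{n+1}+s_nu_n-c_{n+1}w_{n+1}+c_nw_n .\end{aligned}$$

If $\chi_n$ is the instantaneous rotation of the bond, then exactly

$$\rho_ne^{i\chi_n}=1+x_n+a_n+ib_n,\qquad\theta_0-\theta_n=y_n+\chi_n+\chi_{n-1}.\tag{3}$$

The frames do not depend on time, so the action is

$$\sum_n\left\langle\tfrac12\omega^2(u_n'^2+w_n'^2)-U(\rho_n)-V(\theta_n)\right\rangle .\tag{4}$$

The absolute orientation of the chain does not appear in it, and each term involves only a few neighbouring sites.

Every small critical point of (4) gives a solution of Newton's equations. Indeed, $(x,y)$ determines the mean polygon up to a rigid motion, and $(u,w)$ then determines $\mathbf r_n(t)$. A periodic variation of finitely many $\mathbf r_n$ changes finitely many of the variables $x_n,y_n,u_n,w_n$, and does so smoothly. Hence the Cartesian action is stationary too.

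We combine the unknowns into one $\mathbb R^2$-valued function $v_n(\tau)$, with mean $(x_n,y_n)$ and oscillating part $(u_n,w_n)$:

$$v_n(\tau)=\sum_j\int_{-\pi}^{\pi}\hat v_j(k)e^{i(j\tau+kn)}dk,\qquad\|v\|=\sum_j\int_{-\pi}^\pi|\hat v_j(k)|\,dk .$$

This Wiener norm dominates the supremum and is submultiplicative. The Euler–Lagrange equations of (4) are

$$\big(D_j(k)-j^2\omega^2\big)\hat v_j(k)+\widehat{N(v)}_j(k)=0.\tag{5}$$

Here $N$ is the gradient of the anharmonic part of the potential energy. It is built from shifts, time averages and analytic functions. It is therefore analytic near $0$ in this norm, and

$$N(v)=N_2(v,v)+N_3(v,v,v)+O(\|v\|^4)$$

with symmetric multilinear maps $N_2$ and $N_3$.

The linear part is

$$D_0=\operatorname{diag}(1,\delta),\qquad D_j=D=J^*KJ\quad(j\ne0),$$

$$J(k)=2\begin{pmatrix}c\cos\frac k2&is\sin\frac k2\\ s\cos\frac k2&-ic\sin\frac k2\end{pmatrix},\qquad K(k)=\operatorname{diag}\big(1,4\delta\cos^2\tfrac k2\big).$$

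The matrix $J$ maps the amplitude of $(u,w)\propto e^{ikn}$ to that of $(a,b)\propto e^{ik(n+1/2)}$. The essential point is that $D_0$ is invertible, so the acoustic zeros have disappeared from the static equation.

## 4. Dispersion curves and the bottom of the optic band

Our $k$ is $\pi$ minus the wave number of [1]. With $z=\cos k$, put

$$M(k)=JJ^*=2\begin{pmatrix}1+Cz&Sz\\Sz&1-Cz\end{pmatrix}.$$

The squared frequencies $\lambda_-\le\lambda_+$ are the eigenvalues of $MK$. They are the roots of

$$\mathcal P(\lambda,z)=\lambda^2-(d_1+d_2)\lambda+8\delta(1+z)^2(1-z),$$

where $d_1=2(1+Cz)$ and $d_2=4\delta(1+z)(1-Cz)$. We write $\lambda(k)=\lambda_+(\cos k)$ and $\lambda_0=\min\lambda(k)$. The optic eigenvector of $MK$ is $(1,B)^T$, with $B=2Sz/(\lambda_+-d_2)$.

**Lemma 1.**

1. We have $\lambda_-<1.12$ and $1.21<4c^2\le\lambda_+\le4s^2<2.79$. In particular, $4\lambda_0$ lies above the spectrum.
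2. There is a number $\delta_*=0.0261\ldots$ with the following property. For $\delta\ne\delta_*$, the minimum is attained only at $\pm k_0$, and $\mu=\frac12\lambda''(k_0)>0$. If $\delta<\delta_*$, then $k_0=0$. If $\delta>\delta_*$, then $0<k_0<\pi/2$ and $\lambda_0>1.5$.
3. At the minimum, $0<B\le s/c$.

*Proof.* The symmetric matrix $K^{1/2}MK^{1/2}$ has diagonal entries $d_1\ge4c^2$ and $d_2\le16\delta s^2<1.12$. Hence $\lambda_-\le d_2$ and $\lambda_+\ge d_1$. The trace is convex in $z$. It equals $4s^2$ at $z=-1$ and $4c^2+16\delta s^2<4s^2$ at $z=1$. This proves part 1, with $\lambda_+<4s^2$ for $z>-1$.

For $z\le0$ we have $\lambda_+\ge d_1\ge2=\lambda_+(0)$, while $\lambda_+'(0)=2C<0$. Every minimizer $z_0$ is therefore positive.

Fix $\lambda\in(1.12,4s^2)$. The cubic $\mathcal P(\lambda,\cdot)$ is negative at $z=-1$ and tends to $+\infty$ as $z\to-\infty$. So the equation $\lambda_+(z)=\lambda$ has at most two roots in $[-1,1]$, counted with multiplicity. In particular, an interior minimizer is unique and nondegenerate. Next,

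$$\lambda_+'(1)=2C+4\delta(1-3C)+\frac{8\delta}{c^2+4\delta s^2}$$

increases with $\delta$. Let $\delta_*$ be its zero. For $\delta>\delta_*$ the minimum is interior. For $\delta<\delta_*$ an interior minimum would give three roots of $\lambda_+(z)=\lambda_+(1)$. Hence $z_0=1$, and $\mu=-\lambda_+'(1)/2>0$. Finally, $\lambda_0$ is nondecreasing in $\delta$ and equals $4c^2+16\delta_*s^2>1.5$ at $\delta_*$.

For $0<z\le1$, the number $B$ is the positive root of

$$F(B,z)=4\delta S(1+z)B^2+(d_1-d_2)B/z-2S .$$

This function increases with $B>0$. Also $F(s/c,1)=0$, and $\partial_zF(s/c,z)=(s/c)[4\delta-(2-4\delta)/z^2]<0$. Thus $F(s/c,z)\ge0$, which gives part 3. ∎

From now on $\delta\neq\delta_*$. The optic eigenvector of $D$ is $\zeta(k)=J^*K(1,B)^T/\lambda(k)$. It satisfies

$$J\zeta=(1,B)^T,\qquad\zeta(-k)=\overline{\zeta(k)}=\operatorname{diag}(1,-1)\zeta(k).$$

In what follows, $B$ denotes its value at $z_0=\cos k_0$, and

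$$\kappa=2\delta(1+z_0),\qquad m=|\zeta(k_0)|^2=(1+\kappa B^2)/\lambda_0 .$$

## 5. Modulating functions

Put $\omega^2=\lambda_0-\varepsilon^2$ and choose a centre $\nu\in\{0,\frac12\}$. We introduce two complex envelopes $P=(P_+,P_-)$, attached to $\pm k_0$. If $k_0=0$, there is only one. For $P(X)=\int\hat P(\xi)e^{i\xi X}d\xi$, let $\mathcal W_l$ be the space with norm

$$\|P\|_l=\int(1+|\xi|)^l|\hat P|\,d\xi,\qquad l=0,1 .$$

Fix a small $\eta>0$ such that $\lambda(k)-\lambda_0\ge\frac\mu2(k\mp k_0)^2$ for $|k\mp k_0|<\eta$. If $k_0>0$, we also require these two intervals to stay away from each other and from $\pm3k_0$ modulo $2\pi$. This is possible because $k_0<\pi/2$. Writing $k=\pm k_0+\varepsilon\xi$, define

$$(E_\varepsilon P)_n=\operatorname{Re}\Big[e^{i\tau}\sum_\pm\int_{|\varepsilon\xi|<\eta}\hat P_\pm(\xi)\,\zeta(k)\,e^{ik(n-\nu)}d\xi\Big],$$

$$\widehat{(F_\varepsilon f)}_\pm(\xi)=2\varepsilon e^{ik\nu}\,\frac{\zeta(k)^*\hat f_1(k)}{|\zeta(k)|^2}\,\mathbf 1_{|\varepsilon\xi|<\eta}.$$

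Both maps are bounded uniformly in $\varepsilon$ between $\mathcal W_0$ and the Wiener space. Their product $\Pi=E_\varepsilon F_\varepsilon$ projects onto the optic part of the first harmonic near $\pm k_0$.

Let $G_\varepsilon$ be the multiplier $(D_j(k)-j^2\omega^2)^{-1}$. By Lemma 1, $G_\varepsilon(1-\Pi)$ is bounded uniformly in $\varepsilon$. On the harmonics $0,\pm2$ we have $G_\varepsilon=G_0+O(\varepsilon^2)$, and the symbol of $G_0$ is smooth in $k$. The singular part is

$$G_\varepsilon\Pi=\varepsilon^{-2}E_\varepsilon g_\varepsilon F_\varepsilon,\qquad g_\varepsilon(\xi)=\frac{\varepsilon^2\,\mathbf 1_{|\varepsilon\xi|<\eta}}{\lambda(\pm k_0+\varepsilon\xi)-\omega^2}.$$

Put $g_0=(1+\mu\xi^2)^{-1}$. For $|\varepsilon\xi|<\eta$, Taylor's formula gives $|g_\varepsilon-g_0|=O\big(\varepsilon|\xi|^3(1+\xi^2)^{-2}\big)$. Elsewhere $(1+|\xi|)g_0=O(\varepsilon)$. Hence

$$\|g_\varepsilon-g_0\|_{\mathcal W_0\to\mathcal W_1}=O(\varepsilon).\tag{6}$$

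Define the cubic map

$$\mathcal C(\phi)=N_3(\phi,\phi,\phi)-2N_2\big(\phi,G_0N_2(\phi,\phi)\big).$$

For *constant* amplitudes $P_\pm$, apply it to $\phi=\operatorname{Re}\sum_\pm P_\pm\zeta(\pm k_0)e^{i\tau\pm ik_0(n-\nu)}$. Denote by $-\mathcal N_\pm(P)$ the amplitudes of the same two optic waves in $\mathcal C(\phi)$. The $\mathcal N_\pm$ are cubic polynomials in $P$ and $\bar P$.

**Lemma 2.** On any ball of $\mathcal W_1$, and for small $\varepsilon$, there is a $C^1$ map $\Phi_\varepsilon$ into $\mathcal W_1$ whose fixed points give solutions $v=\varepsilon E_\varepsilon P+O(\varepsilon^2)$ of (5). In the $C^1$ norm on that ball,

$$\Phi_\varepsilon=\Phi_0+O(\varepsilon),\qquad\Phi_0(P)=(1-\mu\partial_X^2)^{-1}\mathcal N(P).$$

*Proof.* Put $\phi=E_\varepsilon P$ and $v=\varepsilon\phi+\varepsilon^2h$. Equation (5) reads $v=-G_\varepsilon N(v)$, and it holds if

$$h=-\varepsilon^{-2}G_\varepsilon(1-\Pi)N(v),\qquad P=-\varepsilon^{-3}g_\varepsilon F_\varepsilon N(v).$$

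On a sufficiently large fixed ball, the first equation is a contraction in $h$ with constant $O(\varepsilon)$. Since $N_2(\phi,\phi)$ contains only the harmonics $0,\pm2$, its solution is

$$h=-G_0N_2(\phi,\phi)+O(\varepsilon).$$

Insert this solution in the second equation to define $\Phi_\varepsilon$. Because $F_\varepsilon N_2(\phi,\phi)=0$, we obtain

$$\Phi_\varepsilon(P)=-g_\varepsilon F_\varepsilon\,\mathcal C(E_\varepsilon P)+O(\varepsilon).$$

In Fourier variables, $F_\varepsilon\mathcal C(E_\varepsilon P)$ is a finite sum of triple convolutions of the transforms of $P_\pm$ and $\bar P_\pm$. Apart from the cut-offs, their kernels are Lipschitz in the three wave numbers. Freezing these wave numbers at $\pm k_0$ changes each kernel by $O(\varepsilon(|\xi_1|+|\xi_2|+|\xi_3|))$. The resulting error in $\mathcal W_0$ is $O(\varepsilon\|P\|_1^3)$.

For any $f\in\mathcal W_1$ and fixed $\eta'>0$,

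$$\int_{|\xi|>\eta'/\varepsilon}|\hat f|\,d\xi\le\frac{\varepsilon}{\eta'}\|f\|_1 .$$

Since $\mathcal W_1$ is an algebra, the cut-offs can be removed with an error of the same order. Packets centred at other wave numbers, including $\pm3k_0$ and translates by $2\pi$, reach the interval around $k_0$ or $-k_0$ only through such tails. What remains is $-\mathcal N(P(X))$, and (6) gives the claimed limit.

The leading terms are multilinear, and the remainders come from the analytic map $N$ and a uniform contraction. The same estimates therefore hold for the derivative with respect to $P$. ∎

The action has three symmetries that we shall use. The first is the reflection

$$(u_n,w_n,x_n,y_n)\mapsto(u_{2\nu-n},-w_{2\nu-n},x_{2\nu-n-1},y_{2\nu-n}),$$

which exchanges the bonds $n$ and $2\nu-n-1$ in (3). The other two are $\tau\mapsto-\tau$ and $\tau\mapsto\tau+\pi$. They act on the envelopes, respectively, by

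$$P_\pm(X)\mapsto P_\mp(-X),\qquad P_\pm\mapsto\bar P_\mp,\qquad P\mapsto-P.\tag{7}$$

All three commute with $N$, $G_\varepsilon$ and $\Pi$. By uniqueness of $h$, they commute with $\Phi_\varepsilon$.

## 6. Nonlinear equations for the envelopes

The map $\mathcal C$ is the gradient of the quartic form

$$W_{\rm eff}=W_4(\phi)-\tfrac12\big(N_2(\phi,\phi),G_0N_2(\phi,\phi)\big),$$

where $W_r$ is the part of the potential energy of degree $r$. To find $\mathcal N$, it suffices to evaluate the mean of this form per site for constant amplitudes.

For $x=y=0$, equation (3) gives

$$\rho-1=a+\tfrac12b^2-\tfrac12ab^2+\dots,\qquad\chi=b-ab+a^2b-\tfrac13b^3+\dots$$

With $(Tb)_n=b_n+b_{n-1}$, the energy densities are

$$\begin{aligned}W_3={}&\tfrac12ab^2+U_3a^3-\delta(Tb)\,T(ab)+\delta V_3(Tb)^3,\\ W_4={}&\tfrac18b^4+\tfrac12(3U_3-1)a^2b^2+U_4a^4\\&+\delta\left[\tfrac12(T(ab))^2+(Tb)\,T(a^2b-\tfrac13b^3)-3V_3(Tb)^2T(ab)+V_4(Tb)^4\right].\end{aligned}$$

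On $\phi$ we have $(a,b)=(1,B)f$, where

$$f=\operatorname{Re}\sum_\pm P_\pm e^{i\tau\pm ik_0(n+1/2-\nu)} .$$

The square $f^2$ consists of waves with harmonic $j\in\{0,\pm2\}$ and wave number $p\in\{0,\pm2k_0\}$. On such a wave, $T$ acts as multiplication by $t=2\cos(p/2)\in\{2,2z_0\}$, together with a shift by half a site. Also $\delta T^*Tf=\kappa f$.

A wave of $f^2$ with unit amplitude therefore produces the gradient $\sigma=(\sigma_1,\sigma_2)^T$ of $W_3$ with respect to $(a,b)$, and contributes $Q$ to the mean of $W_4$, where

$$\begin{aligned}\sigma_1&=3U_3+(\tfrac12-\kappa)B^2,\qquad\sigma_2(t)=(1-\kappa-\delta t^2)B+3V_3\kappa tB^2,\\ Q(t)&=U_4+\left[\tfrac12(3U_3-1)+\kappa+\tfrac12\delta t^2\right]B^2-3V_3\kappa tB^3+\left[\tfrac18-\tfrac13\kappa+V_4\kappa^2/\delta\right]B^4.\end{aligned}\tag{8}$$

The same $\sigma$ drives the static variables. To see this, write a static wave as $y=T\psi$, which is possible since $t\ne0$. To first order in $(x,\psi)$, it has two effects relative to the straight zigzag. It displaces the bonds by $(a,b)=(x,\psi)$, and it turns each vector $\phi_n$ through a small angle. The turning changes the harmonic energy by

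$$(D\phi,\Delta\phi)=\lambda_0(\phi,\Delta\phi)=0,$$

because $\Delta\phi_n\perp\phi_n$. Only the coupling through $\sigma$ remains. The harmonic energy of $(x,\psi)$ is given by the matrix $K(p)$.

Each wave of $f^2$ thus enters $W_{\rm eff}$ with its squared modulus multiplied by

$$\Gamma_j(p)=Q(t)-\tfrac12\sigma^TR_j(p)\,\sigma,\tag{9}$$

where

$$R_0(p)=K(p)^{-1},\qquad R_2(p)=J(D-4\lambda_0)^{-1}J^*=(MK-4\lambda_0)^{-1}M,$$

and all matrices are evaluated at $p$.

For $k_0>0$, the amplitudes of these waves are as follows, up to phase factors and complex conjugates:

| $(j,p)$ | $(0,0)$ | $(0,2k_0)$ | $(2,\pm2k_0)$ | $(2,0)$ |
|---|---|---|---|---|
| amplitude | $\frac12(\lvert P_+\rvert^2+\lvert P_-\rvert^2)$ | $\frac12P_+\bar P_-$ | $\frac14P_\pm^2$ | $\frac12P_+P_-$ |

The three wave numbers are distinct modulo $2\pi$. Summing the contributions gives

$$W_{\rm eff}=-\tfrac18\left[\alpha(|P_+|^4+|P_-|^4)+2\beta|P_+|^2|P_-|^2\right],$$

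$$\alpha=-2\Gamma_0(0)-\Gamma_2(2k_0),\qquad\beta=-2\left[\Gamma_0(0)+\Gamma_0(2k_0)+\Gamma_2(0)\right].\tag{10}$$

By the definition of $\mathcal N$, the variation of $W_{\rm eff}$ is $-\frac m2\operatorname{Re}\sum_\pm\mathcal N_\pm\,d\bar P_\pm$. The equation $P=\Phi_0(P)$ is therefore

$$m\,(P_\pm-\mu P_\pm'')=\big(\alpha|P_\pm|^2+\beta|P_\mp|^2\big)P_\pm.\tag{11}$$

For $k_0=0$, the same calculation gives a single equation, with the same formula for $\alpha$ and no $\beta$ term.

System (11) is invariant under separate phase rotations of $P_+$ and $P_-$. The type of soliton therefore cannot depend on the phase of a standing carrier.

## 7. Exact soliton-like solutions

For $\gamma>0$, let

$$\Psi_\gamma(X)=\sqrt{2m/\gamma}\;\operatorname{sech}(X/\sqrt\mu).$$

**Theorem 1.** Let $0<\delta\le0.1$, $\delta\ne\delta_*$, and $\nu\in\{0,\frac12\}$. In each case below, for every sufficiently small $\varepsilon>0$, the chain (1) has an exact breather of frequency $\omega=\sqrt{\lambda_0-\varepsilon^2}$. It satisfies $v_n=\varepsilon\phi_n+O(\varepsilon^2)$ uniformly in $n$ and $\tau$, where $X=\varepsilon(n-\nu)$ and $\phi_n$ is as follows.

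**(a) Minimum at $k_0=0$.** If $\alpha>0$,
$$\phi_n=\Psi_\alpha(X)\,\zeta(0)\cos\tau .$$

**(b) Standing carrier.** If $k_0>0$ and $\alpha+\beta>0$, then for both $\varsigma=1$ and $\varsigma=i$,
$$\phi_n=2\Psi_{\alpha+\beta}(X)\operatorname{Re}\big[\varsigma\,\zeta(k_0)e^{ik_0(n-\nu)}\big]\cos\tau .$$

**(c) Running carrier.** If $k_0>0$, $\alpha>0$, and $\beta/\alpha\ne l(l+1)/2$ for all integers $l\ge1$,
$$\phi_n=\Psi_\alpha(X)\operatorname{Re}\big[\zeta(k_0)e^{ik_0(n-\nu)+i\tau}\big].$$

The breathers (a) and (b) are even in time. The breathers (c) are not invariant under time reversal about any instant.

*Proof.* We restrict $\Phi_\varepsilon$ to a real subspace of $\mathcal W_1$ fixed by symmetries from (7). In each subspace we choose a solution $P^0$ of (11).

- In (a), $P$ is real and even, and $P^0=\Psi_\alpha$.
- In (b), $P_+=\varsigma A$ and $P_-=\bar P_+$, where $A(-X)=\overline{A(X)}$. We take $A^0=\Psi_{\alpha+\beta}$. This subspace is fixed by time reversal and by the reflection. For $\varsigma=i$, the reflection is combined with the half-period shift.
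- In (c), $P_\pm(-X)=\overline{P_\pm(X)}$, and $P^0=(\Psi_\alpha,0)$. This subspace is fixed by the product of the reflection and time reversal.

The derivative $\Phi_0'(P^0)$ is compact on $\mathcal W_1$. Indeed, in Fourier variables it consists of convolutions with Schwartz functions followed by multiplication by $g_0$. Since $(1+|\xi|)g_0\to0$, the Kolmogorov–Riesz criterion applies. So $I-\Phi_0'(P^0)$ is invertible as soon as its kernel is trivial.

In the variable $X/\sqrt\mu$, the linearization of (11) splits into the Pöschl–Teller operators

$$L_\gamma=-\partial^2+1-2\gamma\operatorname{sech}^2 .$$

Such an operator has a nonzero decaying null function exactly when $\gamma=l(l+1)/2$ for an integer $l\ge1$ [14]. The null function of $L_3$ is $\operatorname{sech}\cdot\tanh$, which is odd. That of $L_1$ is $\operatorname{sech}$, which is even.

For the nonzero envelope, $L_3$ acts on the real part of the perturbation, which is even in our subspaces. Likewise $L_1$ acts on the imaginary part, which is odd. In case (c), the perturbation of $P_-$ is governed by $L_{\beta/\alpha}$. The kernel is therefore trivial in all three cases.

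By Lemma 2, for small $\varepsilon$ the map

$$P\mapsto P-\big(I-\Phi_0'(P^0)\big)^{-1}\big(P-\Phi_\varepsilon(P)\big)$$

is a contraction of a small ball around $P^0$. Its fixed point is $P^0+O(\varepsilon)$. This gives a solution of (5) with the stated expansion. Since $G_\varepsilon=O(j^{-2})$, the solution is $C^2$ in time, and by Section 3 it solves Newton's equations.

It remains to prove exponential decay. Let $A_n$ be the sum of the moduli of the time harmonics of $v_n$. The Riemann–Lebesgue lemma and dominated convergence give $A_n\to0$. For fixed $\varepsilon$, the symbol of $G_\varepsilon$ is analytic and bounded in a strip around the real $k$ axis, uniformly in $j$. As $N$ has finite range, there are $C_1,r>0$ such that

$$A_n\le C_1\sum_le^{-r|n-l|}A_l^2 .$$

Multiply by $\min(e^{r|n|/2},L)$ and take the supremum over $n$. The terms with large $|l|$ can be absorbed on the left, because $A_l\to0$. The finitely many remaining terms give a bound independent of $L$. Letting $L\to\infty$ yields $A_n=O(e^{-r|n|/2})$.

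Finally, time reversal about any instant exchanges $|P_+|$ and $|P_-|$, and these differ in case (c). ∎

The site-centred ($\nu=0$) and bond-centred ($\nu=\frac12$) solutions are not translates of each other. Otherwise one solution would have two reflection centres, which is incompatible with decay. Thus (a) gives two families and (b) gives four. Case (c) gives two families, together with their time reversals.

## 8. Polyethylene: the isolated chain and the crystal

We now check the hypotheses of Theorem 1 for the potentials (2).

**Theorem 2.** The PE chain has the breathers (a) for every $0<\delta<\delta_*$, and the breathers (b) for every $\delta_*<\delta\le0.1$. It has the breathers (c) for all but finitely many $\delta\in(\delta_*,0.1]$, and in particular for set II.

*Proof.* We have $0<\kappa\le0.4$, $0<t\le2$ and $0<B\le s/c<1.511$. Equations (2) and (8) give

$$Q\le2.5-2.09B^2+\tfrac18B^4\le2.5-1.8B^2,$$

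$$\sigma_1^2\ge(4.38-\tfrac12B^2)^2\ge19.18-4.38B^2,$$

$$0<\sigma_2\le B\left[1+\kappa(6V_3B-1)\right]\le1.37B .$$

Suppose first that $\delta<\delta_*$. Then $B=s/c$, so $Q<0$. Put $\varpi=c\sigma_1+s\sigma_2(2)$. Since $M(0)=4(c,s)^T(c,s)$,

$$\Gamma_2(0)=Q(2)+\frac{2\varpi^2}{4\lambda_0-\lambda(0)}.\tag{12}$$

Here $\lambda(0)=\lambda_0$. The inequality $K^{1/2}MK^{1/2}\le\lambda_+$ gives $R_0(0)\ge M(0)/\lambda_0$, so $\Gamma_0(0)\le Q-2\varpi^2/\lambda_0$. Hence

$$\alpha\ge-3Q+\frac{10\varpi^2}{3\lambda_0}>0 .$$

Now suppose that $\delta>\delta_*$. Lemma 1 gives $4\lambda_0-4s^2>3.21$, so $-R_2\le M/3.21$. We claim that $M\le3.21\operatorname{diag}(1,3)$. As $M$ is affine in $z$, it suffices to check $z=\pm1$, where $M$ has rank one. There the claim reduces to the true inequalities

$$4c^2+\tfrac43s^2\le3.21,\qquad4s^2+\tfrac43c^2\le3.21 .$$

Consequently, for both values of $p$,

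$$\Gamma_0\le2.5-1.8B^2-\tfrac12\sigma_1^2,\qquad\Gamma_2\le2.5-1.8B^2+\tfrac12\sigma_1^2+2.82B^2 .$$

Any sum of two values of $\Gamma_0$ and one value of $\Gamma_2$ is therefore at most

$$7.5-2.58B^2-\tfrac12\sigma_1^2\le-2.09-0.39B^2 .$$

By (10), $\alpha>2$ and $\beta>4$.

The minimum is nondegenerate, so $\beta/\alpha$ is analytic in $\delta$ on $(\delta_*,0.1]$. As $\delta\downarrow\delta_*$ we have $k_0\to0$, and (10) gives $\beta/\alpha\to2$. This limit is not of the form $l(l+1)/2$, so the excluded values occur only finitely often. For set II, Table 1 gives $\beta/\alpha=3.14$, which lies strictly between the excluded values 3 and 6. ∎

**Table 1.** Rounded values of the closed formulas (8)–(10), (12) and (13). For set II, $(\lambda_0,z_0)$ solves $\mathcal P=\partial_z\mathcal P=0$.

| | Set I | Set II |
|---|---|---|
| $z_0$; $\lambda_0$ | 1; 1.4331 | 0.4786; 1.7732 |
| $B$; $m$; $\mu$ | 1.5108; 0.8207; 0.0916 | 0.7206; 0.6319; 0.982 |
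| $\sigma_1$ | −3.418 | −4.244 |
| $\sigma_2(2)$; $\sigma_2(2z_0)$ | 1.502 | 0.481; 0.575 |
| $Q(2)$; $Q(2z_0)$ | −3.442 | 1.170; 1.165 |
| $\Gamma_0(0)$; $\Gamma_0(2k_0)$ | −23.906 | −8.205; −10.144 |
| $\Gamma_2(0)$; $\Gamma_2(2k_0)$ | −3.255 | 2.678; 6.443 |
| $\alpha$; $\beta$ | 51.07 | 9.97; 31.34 |
| $\Gamma_0^{\rm cr}$ | −4.004 | −2.435 |
| $\alpha^{\rm cr}$; $\beta^{\rm cr}$ | 11.26 | −1.57; 19.80 |

Since $\sigma_1<0<\sigma_2$, the smooth part of the static response $-R_0\sigma$ lengthens the bonds and opens the angles. This agrees with the local extension seen in the simulations of [1].

To describe a chain in a crystal, we add to (1) a substrate energy $\varrho\sum_nZ(u_n,w_n)$, with $\varrho>0$. Now $u_n,w_n$ are the full displacements in the fixed, alternating axes of the perfect zigzag. We assume that $Z$ is analytic and even in $w$, and that

$$Z=\tfrac12(K_uu^2+K_ww^2)+\dots,\qquad K_u,K_w>0 .$$

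The substrate potential of [1] has this form. Define $\alpha^{\rm cr}$ and $\beta^{\rm cr}$ by (10), with $\Gamma_0(0)$ replaced by

$$\Gamma_0^{\rm cr}=Q(2)-2\varpi^2/\lambda(0).\tag{13}$$

**Theorem 3.** Take set I or set II, and let $\varrho>0$ be sufficiently small. For $0<\varepsilon<\varepsilon_0(\varrho)$, the chain on the substrate has the breathers (a) or (b), respectively, below its own band edge. As $\varrho\to0$, the coefficients of (11) tend to $\alpha^{\rm cr}$ and $\beta^{\rm cr}$, and not to $\alpha$ and $\beta$. For set II, system (11) then has no nonzero decaying solution with $P_-=0$.

*Proof.* In the fixed axes, equation (5) holds with $D_j=D+\varrho\operatorname{diag}(K_u,K_w)$ for every $j$, including $j=0$. Thus $D_0$ is again invertible. The spectral gaps, the nondegenerate minimum and the symmetries all persist for small $\varrho$. The proofs of Lemma 2 and Theorem 1 therefore apply, and only the coefficients have to be found.

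As $\varrho\to0$, the second-harmonic responses converge to $R_2$. If $k_0>0$, then $J(2k_0)$ is invertible, and the static response at $p=2k_0$ converges to $JD^{-1}J^*=K^{-1}$, as before.

At $p=0$, however, $D(0)=\operatorname{diag}(\lambda(0),0)$, and $J(0)$ annihilates the $w$ direction. The chain forces therefore give no source in that direction. The substrate gives a source $O(\varrho)$ against a stiffness $\varrho K_w$, which contributes $O(\varrho)$ to $W_{\rm eff}$. The remaining $u$ direction gives the limiting response $M(0)/\lambda(0)$. This is (13).

By Table 1, $\alpha^{\rm cr}>0$ for set I and $\alpha^{\rm cr}+\beta^{\rm cr}>0$ for set II, which proves existence. For set II we also have $\alpha^{\rm cr}<0$. If $P_-=0$, multiplying (11) by $\bar P_+$ and integrating then forces $P_+=0$. ∎

The difference arises because an isolated chain can lengthen under the breather, while the substrate holds its period fixed. Let first $\varepsilon\to0$ and then $\varrho\to0$. In this limit the amplitude in the crystal exceeds that in the isolated chain by the factor

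$$\sqrt{51.07/11.26}=2.13\quad\text{(set I)},\qquad\sqrt{41.31/18.23}=1.51\quad\text{(set II)}.$$

This does not conflict with the weak influence of the substrate reported in [1], which concerns breathers at a fixed distance from the band edge.

## 9. Conclusion

The PE zigzag has exact optic breathers for both standard parameter sets, and for every $0<\delta\le0.1$ other than $\delta_*$. The proof uses the full geometry and the full potentials, and requires no small coupling or mass ratio. An interior band minimum supports standing carriers of both phases and, in the isolated chain, running carriers. For set II, an arbitrarily weak substrate makes the running-carrier envelope equation defocusing, while the standing carriers survive.

The theorems concern small breathers whose envelopes are at rest, and we have not estimated the admissible sizes of $\varepsilon$ and $\varrho$. The degenerate case $\delta=\delta_*$ remains open. So do proofs of the mobility and stability observed numerically in [1].

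## References

1. L. I. Manevitch, A. V. Savin, C.-H. Lamarque, arXiv:nlin/0508013; Phys. Rev. B **74**, 014305 (2006).
2. A. V. Savin, L. I. Manevitch, Phys. Rev. B **67**, 144302 (2003); arXiv:cond-mat/0208496.
3. N. Kovaleva, L. Manevitch, *Nonlinear localized excitations in helix macromolecules*, arXiv:1010.4588.
4. M. Kastner, J. T. Lázaro, *Breathers in a model of a polymer with secondary structure*, arXiv:nlin/0302028.
5. R. S. MacKay, S. Aubry, Nonlinearity **7**, 1623 (1994).
6. R. Livi, M. Spicci, R. S. MacKay, Nonlinearity **10**, 1421 (1997).
7. S. Aubry, Ann. Inst. H. Poincaré, Phys. Théor. **68**, 381 (1998).
8. G. James, J. Nonlinear Sci. **13**, 27 (2003).
9. G. James, P. Noble, Physica D **196**, 124 (2004).
10. T. Dohnal, H. Uecker, Physica D **238**, 860 (2009).
11. T. Dohnal, L. Wahlers, *Bifurcation of gap solitons in coupled mode equations in d dimensions*, arXiv:1903.02631.
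12. T. Cretegny, S. Aubry, Phys. Rev. B **55**, R11929 (1997).
13. P. G. Kevrekidis, *Non-nearest-neighbor interactions in nonlinear dynamical lattices*, arXiv:0908.0304.
14. L. D. Landau, E. M. Lifshitz, *Quantum Mechanics: Non-Relativistic Theory*, §23.
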